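\documentclass[amsmath,amssymb,aps,prx,preprint]{revtex4-1}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title{Superfluidity of flat band Bose-Einstein condensates beyond Bogoliubov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the superfluid weight, speed of sound and excitation fraction of bosons in an isolated flat band from the exact many-body ground state, at weak coupling $U$ and large filling $\nu$. For a unique uniform condensate with nonzero condensate quantum distance, we obtain the superfluid weight through its first quantum correction, without the unphysical term of Bogoliubov theory. Our main result concerns real condensates of time-reversal symmetric bands. Their condensate quantum distance vanishes identically, and Bogoliubov theory predicts zero speed of sound and infinite depletion. We prove that they are described by a purely quartic Hamiltonian built from the band projector, and we bound their response to a twist by the quantum metric over the whole Brillouin zone. Under a convexity condition on the band, the superfluid weight scales as $U\nu^{4/3}$, the speed of sound as $U\nu^{2/3}$ and, in two or more dimensions, the excitation fraction as $\nu^{-2/3}$. The limit of large filling is taken first, and the coefficients are bounded above and below uniformly in the system size. We verify the condition for a finite-range model and for a two-band model in every dimension. In this limit, flat band superfluidity therefore requires neither a nonzero condensate quantum metric nor three bands, and it can occur at a time-reversal invariant momentum.
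\end{abstract}

\maketitle

\section{Introduction}

A single particle in a flat band does not move, so any superfluidity has to come from the interaction and from the \textit{quantum geometry} of the Bloch states. For fermions the relevant quantity is the quantum metric integrated over the Brillouin zone~\cite{Peotta}. Bosons can also condense in flat bands~\cite{Huber,You}. Within Bogoliubov theory, a Bose-Einstein condensate (BEC) with equal density on the $M$ orbitals of the unit cell is governed by the condensate quantum distance $\tilde D(\bk)$~\cite{Julku1,Julku2}. At weak coupling the mode $\bk$ has energy $Un_0\tilde D/M$ and occupation $(1-\tilde D)/2\tilde D$, where $n_0$ is the condensate density.

Julku, Salerno and T\"orm\"a~\cite{JST} showed that these quantities do not depend on the orbital positions, and they completed the Bogoliubov expression for the superfluid weight $D^s$. Their expression includes a term that they identify as unphysical. It appears because the Bogoliubov grand potential is not stationary in $n_0$, and they left open the derivation of $D^s$ by a method without this defect.

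More recently, Huhtinen, D\"urrnagel, Peri and Huber~\cite{HDPH} related the condensate part of $D^s$ to the condensate quantum metric, which describes $\tilde D^2$ at small momenta. They concluded that, within Bogoliubov theory, a uniform flat band superfluid needs this metric to be positive definite. This requires at least three bands in two dimensions, and it excludes condensation at a time-reversal invariant momentum of a time-reversal symmetric isolated band. A real-space stability criterion was given in Ref.~\cite{Huhtinen}. All these conditions identify where the quadratic approximation fails. They do not determine what the bosons do there.

In this article we address both questions using the exact ground state at fixed particle number. Where $\tilde D>0$, we obtain $D^s$ including its first quantum correction. Where time-reversal symmetry forces $\tilde D\equiv0$, we find a superfluid with fractional powers of the filling $\nu$,
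\begin{equation}
D^s\sim U\nu^{4/3},\qquad c_s\sim U\nu^{2/3},\qquad n_{\rm ex}\sim\nu^{1/3}.
\label{laws}
\end{equation}
Here $c_s$ is the speed of sound and $n_{\rm ex}$ is the density of non-condensed particles. We prove Eq.~\eqref{laws} for a class of bands that includes a two-band model in any dimension $d\ge2$.

Powers of $2/3$ produced by quartic zero modes are known from self-consistent theories of the kagome antiferromagnet~\cite{Chubukov,Henley} and from planar squeezing of a single large spin~\cite{He}. Fluctuation corrections to the stiffness near Lifshitz points have been studied in field theory~\cite{Kharkov}. Our contribution is to show that flat band bosons realize such a mechanism, to derive their limiting Hamiltonian exactly, and to prove that it is superfluid.

Section~\ref{frame} sets up the problem. The superfluid weight is derived for nonzero condensate quantum distance in Section~\ref{regular} and for vanishing distance in Section~\ref{real}. Section~\ref{sound} gives the size-independent bounds and the examples, and Section~\ref{concl} summarizes the results and their limitations. The proofs are in the Appendices.

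\section{Theoretical framework of flat band bosons at large filling}\label{frame}

We consider the Bose-Hubbard Hamiltonian
\begin{equation}
H_{\rm BH}=\sum_{xy}t_{xy}c_x^\dag c_y+\frac U2\sum_xc_x^\dag c_x^\dag c_xc_x,\qquad U>0.
\end{equation}
A site $x=(\bR,\alpha)$ consists of a cell $\bR\in\mathbb Z^d$ and an orbital $\alpha=1,\dots,M$. The hopping is translation invariant and decays at least exponentially. The lowest band is flat, has zero energy, and is separated from the other bands at every momentum. We denote its Bloch vectors by $u_\alpha(\bk)$ and write $\rho_\alpha=|u_\alpha|^2$.

Let $P$ be the projector on this band and $Q=1-P$. The kernel $P_{xy}$ decays exponentially, so $P$ acts on all functions of polynomial growth. We place $N$ bosons on a torus with $N_c=L^d$ cells. The filling is $\nu=N/MN_c$ per site, or $n=M\nu$ per cell. The flat band of the torus is the $N_c$-dimensional space $\F$ of $L$-periodic functions with $P\psi=\psi$. Norms and scalar products are sums over one period, and products of functions are taken site by site.

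We apply a twist $\bq$ of signed length $q$ along an arbitrary fixed direction, and denote by $r_x$ the coordinate of site $x$ along that direction. The twisted projector is $P(q)=e^{-iqr}Pe^{iqr}$. For small $q$ we identify its range with $\F$ by the translation invariant isometry
\begin{equation}
S(q)=P(q)P\,[PP(q)P]^{-1/2}.
\end{equation}
The projected density $n_x(q)$ is the second quantization of $T_x(q)=S(q)^\dag|x\rangle\langle x|S(q)$. With $p_x=\mathrm{Tr}\,T_x$, the Hamiltonian to first order in $U$ is
\begin{equation}
H(q)=\frac U2\sum_x\big(n_x^2-p_xn_x\big)
=E_*-\frac U8\sum_xp_x^2+\frac U2\sum_x\Big(n_x-\nu-\frac{p_x}2\Big)^2,
\label{H}
\end{equation}
where $E_*=U\nu(N-N_c)/2$. The second form follows from $\sum_xn_x=N$ and $\sum_xp_x=N_c$.

Let $E_0(q)\le E_1(q)\le\dots$ be the eigenvalues of $H(q)$. As in Ref.~\cite{JST}, the zero-temperature superfluid weight is
\begin{equation}
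D^s=\frac1{N_c}\frac{d^2E_0}{dq^2}\bigg|_{q=0,\,N}.
\label{Ds}
\end{equation}
Moving the orbitals within the cell is a gauge transformation, so $E_j(q)$ and $D^s$ do not depend on their positions. The ground state of $H(0)$ will be nondegenerate in all cases below. Analytic perturbation theory~\cite{Kato} then shows that Eq.~\eqref{Ds} is the exact superfluid weight of $H_{\rm BH}$ to first order in $U$. This is the regime of the geometric formulas in Refs.~\cite{Julku1,Julku2,JST}.

We make no further approximation to $H(q)$. All asymptotic statements refer to $\nu\to\infty$ at fixed, arbitrary $L$. The dependence of the limits on $L$ is treated in Section~\ref{sound}.

\section{Superfluid weight for nonzero condensate quantum distance}\label{regular}

We call a function uniform if it has the same modulus on all sites. For a uniform Bloch state at $\bk_c$, set $\bp=\bk_c+\bq$ and define
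\begin{align}
A_\bk(q)&=\sum_\alpha\rho_\alpha(\bp)\big[\rho_\alpha(\bp+\bk)+\rho_\alpha(\bp-\bk)-\rho_\alpha(\bp)\big],\\
w_\bk(q)&=\sum_\alpha u_\alpha(\bp)^2\,u_\alpha^*(\bp+\bk)\,u_\alpha^*(\bp-\bk).
\end{align}
The condensate quantum distance is $\tilde D(\bk)=(1-M^2|w_\bk(0)|^2)^{1/2}$. Along the twist direction $\tilde D^2\simeq4\tilde gk^2$, where $\tilde g=\sum_\alpha(\partial_q|u_\alpha(\bp)|)^2$ at $q=0$ is the generalized, or condensate, quantum metric.

\textit{Result 1.} Suppose that the Bloch state at $\bk_c$ is the only uniform state in $\F$ up to a factor, and that $\tilde D(\bk)>0$ for all momenta $\bk\ne0$ of the torus. Then
\begin{equation}
D^s=\frac{4U}{M}\,n\Big(n-\frac1{N_c}\Big)\tilde g
+\frac{Un}{2N_c}\sum_{\bk\ne0}\frac{d^2}{dq^2}\Big[\sqrt{A_\bk^2-|w_\bk|^2}-A_\bk\Big]_{q=0}+o(Un).
\label{res1}
\end{equation}

The proof is in Appendix~\ref{appA}. At leading order Eq.~\eqref{res1} agrees with the condensate contribution of Ref.~\cite{HDPH}. It also contains everything of order $Un$, and each term is independent of the orbital positions. Only the total density enters, so the stationarity problem of Ref.~\cite{JST} does not arise. The underlying expansion of the energy is of a known type~\cite{Seiringer,LNSS}. The point to be proved is that it can be differentiated twice with respect to the twist.

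\section{Superfluid weight for vanishing condensate quantum distance}\label{real}

We now turn to the following situation.
\begin{quote}
(R) The hopping is real, and $\F$ contains exactly one pair $\pm s$ of functions with values $\pm1$.
\end{quote}
Such a function always exists if lattice symmetries permute the orbitals transitively, because $u(0)$ is real and nondegenerate. In that case only uniqueness has to be checked. Condition (R) allows any number of complex uniform states.

Translations map $s$ to $\pm s$, so $s$ is a Bloch state at a time-reversal invariant momentum. After the transformation $c_x\to s_xc_x$ we have $s=1$ and $\bk_c=0$. Since $u(-\bk)=u^*(\bk)$, it follows that $\tilde D\equiv0$. Every Bogoliubov mode of the flat band then has zero energy and infinite occupation.

The scales of the true ground state can be guessed as follows. For a field $\sqrt\nu+a+ib$, the density fluctuation is $2\sqrt\nu\,a+b^2+a^2$. Bogoliubov theory keeps the first term and makes it vanish by squeezing $a$ without limit. The uncertainty relation $a\sim1/b$ and the term $b^2$ stop the squeezing at $b\sim\nu^{1/6}$.

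To state the exact result, we choose the orbital positions so that
\begin{equation}
Pr=r.
\label{pos}
\end{equation}
This is always possible. Since $Q1=0$, the function $Qr$ is the same in every cell, and we may replace $r$ by $r-Qr$. If $Pb=b$ and $Pf=f$, expanding the product shows that
\begin{equation}
[Q(bf)]_x=-\sum_yP_{xy}(b_y-b_x)(f_y-f_x).
\label{prod}
\end{equation}
In particular, $Q(bf)$ is periodic even if $b$ and $f$ contain multiples of $r$.

Let $\F_0$ be the Euclidean space of real functions $\beta\in\F$ with zero sum. On $L^2(\F_0)$ we define
\begin{equation}
h(\kappa)=-\Delta_\beta+V(\beta+\kappa r),\qquad
V(b)=\|Qb^2\|^2=\sum_x\Big[\sum_yP_{xy}(b_y-b_x)^2\Big]^2.
\label{h}
\end{equation}
This operator depends on the band projector, but not on $U$ or $\nu$.

\textit{Result 2.} Under (R), $h(\kappa)$ has discrete spectrum $\lambda_0(\kappa)<\lambda_1(\kappa)\le\dots$, and for every $j$ and $\kappa$
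\begin{equation}
E_j(\nu^{-1/3}\kappa)=E_*+\frac U2\nu^{2/3}\big[\lambda_j(\kappa)+o(1)\big].
\label{spec}
\end{equation}
The superfluid weight and the ground state occupations of the Bloch states $\bk\ne0$ are
\begin{equation}
D^s=U\nu^{4/3}\Big[\frac{\lambda_0''(0)}{2N_c}+o(1)\Big],\qquad
n_\bk=\nu^{1/3}\big[\langle|\beta_\bk|^2\rangle+o(1)\big].
\label{res2}
\end{equation}
Here $\beta_\bk$ is the component of $\beta$ along the normalized Bloch wave, and the average is taken in the ground state of $h(0)$.

The proof is in Appendix~\ref{appB}. One consequence is that the bosons condense in the real state even if the band also contains complex uniform states that are stable in Bogoliubov theory. For such bands, the Bogoliubov formulas evaluated at those stable states do not describe the ground state at large filling.

Quantum geometry still controls the response, but now through the whole Brillouin zone. Let $g(\bk)=\langle\partial u|(1-|u\rangle\langle u|)|\partial u\rangle$ be the ordinary quantum metric along the twist, for the positions~\eqref{pos}. We show in Appendix~\ref{appB} that
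\begin{equation}
D^s\le\frac{U\nu}{N_c}\sum_{\bk\ne0}n_\bk\Big[4g(\bk)+M\sum_\alpha\rho_\alpha(\bk)\,\partial^2\rho_\alpha(0)\Big]+o(U\nu^{4/3}).
\label{upper}
\end{equation}
The second term drops out if symmetries of the torus make all orbitals equivalent, because $\sum_\alpha\partial^2\rho_\alpha=0$. In the other direction, with $\ell=N_c^{-1}\sum_\bk\sqrt{g(\bk)}$, we show that
\begin{equation}
\lambda_0(\kappa)\ge2N_c\ell\,|\kappa|,\qquad\lambda_0(0)\le\tfrac{13}{12}N_c.
\label{lin}
\end{equation}
If $\ell>0$, the twist $q=13\nu^{-1/3}/(12\ell)$ therefore satisfies
\begin{equation}
\frac{2[E_0(q)-E_0(0)]}{N_cq^2}\ge\Big[\frac{12}{13}\ell^2+o(1)\Big]U\nu^{4/3}.
\label{secant}
\end{equation}
Every such band thus resists a finite twist on the scale $U\nu^{4/3}$. Equation~\eqref{secant} does not bound the derivative at $q=0$, which we consider next.

\section{Stability, speed of sound and excitation fraction}\label{sound}

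For a superfluid we need $\lambda_0''/N_c$ to stay positive, and the depletion to stay finite, as $L$ grows. We prove this under a convexity condition on $V$.
\begin{quote}
(C) There are a constant $c_0>0$ and a connected, translation invariant graph of finite degree on the sites such that, for every $L$ and every twist direction,
\begin{equation}
2\|Q(bf)\|^2+\langle Qb^2,Qf^2\rangle\ge c_0\sum_e(\nabla_eb)^2(\nabla_ef)^2
\label{C}
\end{equation}
for all real $b,f\in\F+\mathbb Rr$. The sum runs over the edges in one period, and $\nabla_e$ is the difference across the edge $e$.
\end{quote}
The left side is one quarter of the second derivative of $V$ at $b$ in the direction $f$. It vanishes at $b=0$, so (C) does not presuppose any harmonic stiffness. For real hopping with $P1=1$, (C) implies (R), as one sees by taking $b=f=s$.

We probe sound through the density response. Let $f$ be a real normalized combination of the Bloch waves at $\pm\bk\ne0$. The excited state $j$ contributes to the static response of $\sum_xf_xn_x$ with weight $|\langle j|\sum_xf_xn_x|0\rangle|^2/(E_j-E_0)$. We normalize these weights to a probability distribution of the scaled energy $\omega=2(E_j-E_0)/U\nu^{2/3}$, and denote its limit at large filling by $\mu_\bk$.

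\textit{Result 3.} Suppose that the hopping is real, $P1=1$, and (C) holds. There are constants $c,C>0$ and $L_0$, depending only on the band, such that for all $L\ge L_0$, all twist directions and all $\bk\ne0$ in the Brillouin zone,
\begin{gather}
c\le\lim_{\nu\to\infty}\frac{D^s}{U\nu^{4/3}}\le C,\qquad
\frac c{|\bk|}\le\lim_{\nu\to\infty}\frac{n_\bk}{\nu^{1/3}}\le\frac C{|\bk|},\label{res3a}\\
\int\omega^2\,d\mu_\bk\le C|\bk|^2,\qquad\int\omega^{-2}\,d\mu_\bk\le\frac C{|\bk|^2}.\label{res3b}
\end{gather}

The proof is in Appendix~\ref{appC}. By Eq.~\eqref{res3a}, the superfluid weight is positive in every direction. For $d\ge2$ the sum $N_c^{-1}\sum_{\bk\neq0}|\bk|^{-1}$ is bounded, so $n_{\rm ex}$ is of order $\nu^{1/3}$ and the excitation fraction is of order $\nu^{-2/3}$.

By Eq.~\eqref{res3b} and Chebyshev's inequality, all but a fraction $2\epsilon$ of the density response lies between $|\bk|\sqrt{\epsilon/C}$ and $|\bk|\sqrt{C/\epsilon}$. The mode therefore has linear dispersion. We define its speed from the mean energy,
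\begin{equation}
c_s=\frac{U\nu^{2/3}}{2|\bk|}\int\omega\,d\mu_\bk .
\end{equation}
Jensen's inequality places $c_s/U\nu^{2/3}$ between two positive constants that depend on neither $\bk$ nor $L$. This establishes Eq.~\eqref{laws}.

As a first example we take a model with finite-range hopping. We put one site on each vertex of $\mathbb Z^d$, and three sites labelled by $\tau\in\{0,\pm\sqrt{3/2}\}$ on each bond $(\bR,\bR')$. The hopping matrix is $t=\mathcal A^T\mathcal A$, where
\begin{equation}
(\mathcal A\psi)_{\bR\bR'\tau}=\psi_{\bR\bR'\tau}-\frac{1-\tau}2\psi_\bR-\frac{1+\tau}2\psi_{\bR'}.
\end{equation}
The kernel of $\mathcal A$ is a single flat band that contains the constant function. It is isolated because $\mathcal A\mathcal A^T\ge1$.

A flat band function is determined by its vertex values. If we subtract from $b^2$ the flat band function with vertex values $b_\bR^2$, the remainder is zero on the vertices and $(\tau^2-1)(b_{\bR'}-b_\bR)^2/4$ on the bond sites. Since $\sum_\tau(\tau^2-1)=\sum_\tau\tau(\tau^2-1)=0$, the remainder is orthogonal to the band and equals $Qb^2$. Hence
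\begin{equation}
\langle Qb^2,Qf^2\rangle=\frac3{32}\sum_{\langle\bR\bR'\rangle}(b_{\bR'}-b_\bR)^2(f_{\bR'}-f_\bR)^2.
\end{equation}
This gives (C) for the graph that joins each bond site to its two vertices. Moreover $\|b\|^2=(1+3d)\sum_\bR b_\bR^2$ for periodic $b$, so $h$ is a lattice of equal masses joined by purely quartic springs.

The second example has only two orbitals, $A$ and $B$, in any dimension. Let $G(\bR)\propto e^{-|\bR|}(1+|\bR|)^{-d-1}$ be normalized to unit sum. Splitting the convolution according to which argument is at least $|\bR|/2$ gives $G*G\le C_GG$. We choose $0<\theta<\min(1,2/C_G)$ and set $t=\mathcal A^T\mathcal A$ with
\begin{equation}
\mathcal A\psi=\psi_B-(1-\theta)\psi_A-\theta\,G*\psi_B.
\end{equation}
Again the kernel is a flat band containing the constant function. The gap is at least $2(1-\theta)^2$.

In this band $b_B(\bR)$ is a weighted mean of values of $b$, so $-\mathcal Ab^2$ is the corresponding variance,
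\begin{equation}
\Gamma_\bR(b)=(1-\theta)[b_A(\bR)-b_B(\bR)]^2+\theta\sum_{\bR'}G(\bR-\bR')[b_B(\bR')-b_B(\bR)]^2\ge0.
\end{equation}
The off-diagonal elements of $\mathcal A\mathcal A^T$ are $-2\theta G+\theta^2G*G\le0$, and its row sums are $2(1-\theta)^2>0$. If $a$ is its diagonal element, the Neumann series shows that $(\mathcal A\mathcal A^T)^{-1}-a^{-1}$ has nonnegative elements. Using $Q=\mathcal A^T(\mathcal A\mathcal A^T)^{-1}\mathcal A$ we obtain
\begin{equation}
\langle Qb^2,Qf^2\rangle\ge a^{-1}\sum_\bR\Gamma_\bR(b)\Gamma_\bR(f).
\end{equation}
This gives (C) for the graph that joins $A$ to $B$ in each cell and each $B$ site to its nearest $B$ neighbours. The model has two bands, a uniform condensate at a time-reversal invariant momentum, and $\tilde D\equiv0$. For $d\ge2$ it violates all three Bogoliubov criteria of Ref.~\cite{HDPH} quoted in the Introduction, yet Result~3 applies.

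\section{Conclusions}\label{concl}

We have derived the superfluid weight of flat band bosons from the exact ground state energy at weak coupling and large filling. For a unique uniform condensate with $\tilde D>0$, Eq.~\eqref{res1} gives the derivation requested in Ref.~\cite{JST}. For a real condensate, Bogoliubov theory is replaced by the quartic Hamiltonian~\eqref{h}. Under condition (C), zero-point motion in the quartic potential produces a positive superfluid weight, a linear sound mode and a small excitation fraction. A vanishing condensate quantum distance then changes the exponents of the superfluid without destroying it.

Three limitations remain. First, we take $U\to0$ and $\nu\to\infty$ before $L\to\infty$. The bounds of Result~3 are uniform in $L$, but we have not treated the thermodynamic limit at fixed filling. Second, bands with touchings, such as that of the kagome lattice, are not covered. Third, without (C) we have Result~2 and the bounds~\eqref{upper} and~\eqref{secant}, but no size-independent lower bound on $D^s$ itself. This is the status of the Tasaki lattice of Ref.~\cite{Huhtinen} at its unstable point $a=2$. There, after a sign change, each bond amplitude is the mean of two vertex amplitudes, so (R) holds.

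\appendix

\section{Details on the large filling limit}\label{appA}

In Appendices~\ref{appA} and~\ref{appB}, constants may depend on $L$ but not on $\nu\ge1$. Let $\phi_0\in\F$ be the normalized condensate, $\tilde P=P-|\phi_0\rangle\langle\phi_0|$, and $N_+$ the number of particles orthogonal to $\phi_0$. Following Ref.~\cite{LNSS}, we identify the $N$-boson space with the subspace $N_+\le N$ of the Fock space over $\tilde P\F$. The second quantization of a Hermitian one-body operator $T$ becomes
\begin{equation}
\widehat T=\langle\phi_0,T\phi_0\rangle(N-N_+)+\big[\sqrt{N-N_+}\;c(\tilde PT\phi_0)+\text{h.c.}\big]+\widehat{\tilde PT\tilde P},
\label{HP}
\end{equation}
where $c(f)$ annihilates a particle in the state $f$.

\subsection{A bound on the number of excitations}

Let $T_i$ be finitely many Hermitian operators on $\F$. Suppose that the functions $\langle\psi,T_i\psi\rangle$ on the unit sphere vanish simultaneously only on the ray of $\phi_0$. Suppose also that their first variations there have no common zero $\delta\psi\perp\phi_0$ other than $0$. Then
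\begin{equation}
NN_+\le C\Big(\sum_i\widehat T_i^{\,2}+N\Big).
\label{coer}
\end{equation}
Indeed, compactness gives $1-|\langle\phi_0,\psi\rangle|^2\le C\sum_i\langle\psi,T_i\psi\rangle^2$. By the quantum de Finetti theorem~\cite{CKMR}, the normalized two-particle density matrix of any $N$-boson state is within $O(N_c/N)$ in trace norm of a mixture of pure states $\psi\otimes\psi$. Averaging the inequality over this mixture and multiplying by $N^2$ gives Eq.~\eqref{coer}.

\subsection{Proof of Result 1}

We apply Eq.~\eqref{coer} to the operators $T_x(0)-1/MN_c$, whose first variations are $2\,\mathrm{Re}(\phi_0^*\delta\psi)_x$. Their Fourier component $\bk$ is a linear combination of the orbital vectors $u_\alpha^*(\bk_c)u_\alpha(\bk_c+\bk)$ and $u_\alpha(\bk_c)u_\alpha^*(\bk_c-\bk)$. These are independent exactly when $\tilde D(\bk)>0$, so the hypotheses hold.

Set $I(q)=\sum_\alpha\rho_\alpha(\bp)^2$ and
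\begin{equation}
\mathcal B_N(q)=\frac1{Un}\Big[H(q)-\frac{U}{2N_c}N(N-1)I(q)\Big].
\end{equation}
Equations~\eqref{H} and~\eqref{coer} give $\mathcal B_N(0)\ge cN_+-C$.

Now write $H(q)$ in momentum modes. The term with four condensate operators is $UI(q)(N-N_+)(N-N_+-1)/2N_c$. Momentum conservation forbids terms with exactly three condensate operators, for every $q$. All other terms are bounded as forms by $CUN(N_++1)$. The coefficients are analytic in $q$, so for complex $q$ in a disc independent of $N$,
\begin{equation}
\big\|(N_++1)^{-1/2}[\mathcal B_N(q)-\mathcal B_N(0)](N_++1)^{-1/2}\big\|\le C|q|.
\label{rel}
\end{equation}

On vectors with a bounded number of excitations, $\mathcal B_N(q)$ converges to
\begin{equation}
\mathcal B(q)=\sum_{\bk\ne0}\Big[\varepsilon_\bk\gamma_\bk^\dag\gamma_\bk+\tfrac12\big(w_\bk\gamma_\bk^\dag\gamma_{-\bk}^\dag+\text{h.c.}\big)\Big],
\end{equation}
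where $\gamma_\bk$ annihilates the mode $\bk_c+\bk$ and $\varepsilon_\bk=\sum_\alpha\rho_\alpha(\bp)[2\rho_\alpha(\bp+\bk)-\rho_\alpha(\bp)]$. For small real $q$, this operator has a gapped, nondegenerate ground state with energy $\frac12\sum_{\bk\ne0}[(A_\bk^2-|w_\bk|^2)^{1/2}-A_\bk]$.

Each eigenvalue of $\mathcal B_N(q)$ converges to the corresponding eigenvalue of $\mathcal B(q)$. The upper bound is the min-max principle. For the lower bound, the eigenvectors have bounded $\langle N_+\rangle$. Since there are finitely many modes, subsequences converge in norm to orthonormal eigenvectors of $\mathcal B(q)$.

The gap of $\mathcal B_N(0)$ is therefore bounded below for large $N$. By Eq.~\eqref{rel} and analytic perturbation theory for forms~\cite{Kato}, the lowest eigenvalue is analytic and uniformly bounded in a fixed complex disc. It converges for real $q$, so by Vitali's theorem its derivatives converge as well. Finally $I''(0)=2\sum_\alpha(\partial\rho_\alpha)^2=8\tilde g/M$, which gives Eq.~\eqref{res1}.

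\section{Derivation of the quartic Hamiltonian}\label{appB}

We assume (R), so that $\phi_0$ is constant. Put $q=\nu^{-1/3}\kappa$ and
\begin{equation}
X_x=\nu^{-1/3}\Big(n_x(q)-\nu-\frac{p_x(q)}2\Big),\qquad K=\sum_xX_x^2,\qquad W=(1+\nu^{-1/3}N_+)^{1/2}.
\end{equation}
By Eq.~\eqref{H}, $H=E_*+\frac U2\nu^{2/3}K$ up to a number that is $O(U)$ together with its $q$-derivatives. All estimates below are uniform for bounded $\kappa$.

\subsection{Confinement by commutators}

The mean-field energy need not confine the fluctuations. We obtain confinement from the commutators of the densities, in the spirit of Refs.~\cite{Hormander,Simon}.

Say that an operator $O$ has order $m$ if it changes $N_+$ by a bounded amount and $\|OW^{-m}\|\le C$. Then $W^aOW^{-a-m}$ is bounded for each real $a$, because neighbouring eigenvalues of $W$ have bounded ratio. Equation~\eqref{HP} gives three facts.

(i) The commutator $[X_x,W^m]$ has order $m-1$. The part of $X_x$ that changes $N_+$ is bounded by $C\nu^{1/3}W$, and $W^m$ changes by at most $C\nu^{-1/3}W^{m-2}$ in one step.

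(ii) The operator $Z_{xy}=i[X_x,X_y]$ has order $1$. It equals $\nu^{-2/3}\widehat T_{xy}$ plus a bounded operator, where $T_{xy}=i[T_x(0),T_y(0)]$. The matrix $T_{xy}$ is Hermitian and imaginary, so $\langle\phi_0,T_{xy}\phi_0\rangle=0$.

(iii) The commutator $[X_z,Z_{xy}]$ is bounded, since it is $\nu^{-1}$ times a one-body operator.

We apply Eq.~\eqref{coer} to the operators $T_x(0)-1/MN_c$ and $T_{xy}$. Here $\langle\psi,T_{xy}\psi\rangle=-2P^L_{xy}\,\mathrm{Im}(\psi_x^*\psi_y)$, where $P^L$ is the projector on the torus. The graph of pairs with $P^L_{xy}\ne0$ is connected, since otherwise reversing the sign on one component would contradict (R). A common zero is therefore uniform with real relative phases, and by (R) it is a multiple of $\phi_0$. The first variations vanish only if $\mathrm{Re}\,\delta\psi=0$ and $\mathrm{Im}\,\delta\psi$ is constant, which for $\delta\psi\perp\phi_0$ means $\delta\psi=0$. Dividing Eq.~\eqref{coer} by $\nu^{4/3}$ and using $\|n_x(q)-n_x(0)\|\le C\nu^{2/3}$, we find
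\begin{equation}
W^2\le C\Big(K+\sum_{xy}Z_{xy}^2+1\Big).
\end{equation}

For any vector $\Phi$,
\begin{equation}
\|Z_{xy}\Phi\|^2=i\langle X_xZ_{xy}\Phi,X_y\Phi\rangle-i\langle X_yZ_{xy}\Phi,X_x\Phi\rangle.
\end{equation}
We commute $X$ past $Z_{xy}$ using (iii), and bound $W^{-1/2}Z_{xy}W^{-1/2}$ using (ii). This gives $\|W\Phi\|^2\le C(\sum_x\|W^{1/2}X_x\Phi\|^2+\|\Phi\|^2)$. Replacing $\Phi$ by $W^{-1/2}\Phi$ and using (i), we obtain
\begin{equation}
W\le C(K+1).
\label{conf}
\end{equation}

Now let $K\Psi=\lambda\Psi$ with $\|\Psi\|=1$ and $\lambda$ bounded. Then
\begin{equation}
\sum_x\|W^mX_x\Psi\|^2=\lambda\|W^m\Psi\|^2-\sum_x\big\langle W^{-m}[X_x,W^{2m}]\Psi,\,W^mX_x\Psi\big\rangle.
\end{equation}
By (i), both $\|W^mX_x\Psi\|$ and $\|X_xW^m\Psi\|$ are at most $C\|W^m\Psi\|$. Applying Eq.~\eqref{conf} to $W^m\Psi$ gives $\|W^{m+1/2}\Psi\|\le C\|W^m\Psi\|$. By induction,
\begin{equation}
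\|W^m\Psi\|+\|W^mX_x\Psi\|\le C_m\qquad\text{for all }m.
\label{mom}
\end{equation}

\subsection{The limiting operator}

We represent the Fock space on $L^2(\F_0)$ by
\begin{equation}
c(\tilde P|x\rangle)=i\nu^{1/6}\beta_x-\tfrac12\nu^{-1/6}\pi_x,\qquad\pi=-i\nabla_\beta,\qquad[\beta_x,\pi_y]=i\tilde P_{xy}.
\end{equation}
Then $\beta_x$ has order $1$ and $W^2=1+\|\beta\|^2+\nu^{-2/3}\|\pi\|^2/4+O(\nu^{-1/3})$. For a Schwartz function $\Phi$, all the norms $\|W^m\Phi\|$ are bounded. The projection $\Pi$ on $N_+\le N$ therefore changes $\Phi$ by less than any power of $1/\nu$ in these norms.

For $\psi\in\F$ we have $P(q)\psi=\psi-e^{-iqr}Q(e^{iqr}\psi)$. Together with $Q1=Qr=0$, this gives
\begin{equation}
S(q)\psi=\psi-iqQ(r\psi)+O(q^2),\qquad S(q)1=1+\tfrac12q^2Qr^2+O(q^3).
\end{equation}
We insert these expansions in Eq.~\eqref{HP}. After division by $\nu^{1/3}$, the contributions to $n_x-\nu$ have the following limits. The first term gives $\kappa^2Qr^2-\|\beta\|^2/MN_c$, the second gives $-\pi+2\kappa Q(r\beta)$, and the third gives $\beta^2$. Replacing $\sqrt{N-N_+}$ by $\sqrt N$ costs at most $C\nu^{-1/3}W^3$. Hence, for Schwartz $\Phi$,
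\begin{equation}
X_x\Pi\Phi\to X_x^\infty\Phi,\qquad X^\infty=-\pi+\tilde P\beta^2+Q(\beta+\kappa r)^2.
\label{Xinf}
\end{equation}
The same expansion gives convergence of the $\kappa$-derivatives $X_x'$ and $X_x''$, which have orders $1$ and $0$. It also shows that $X_x+\pi_x$ has order $2$ on the subspace $N_+\le N$, because $\sqrt N-\sqrt{N-N_+}\le N_+/\sqrt N$ there.

The first two terms of $X^\infty$ lie in the flat band and the last is orthogonal to it. Furthermore $\tilde P\beta^2$ is the gradient of $\sum_x\beta_x^3/3$ on $\F_0$. Conjugation by $\exp(i\sum_x\beta_x^3/3)$ removes this term and turns $K^\infty=\sum_x(X_x^\infty)^2$ into $h(\kappa)$.

Since $V\ge0$, the operator $h(\kappa)$ is essentially self-adjoint on smooth compactly supported functions. On these, Eqs.~\eqref{conf} and~\eqref{Xinf} give $\|\beta\|\le C(h+1)$. The spectrum is therefore discrete, and the ground state of $h(\kappa)$ is unique and positive.

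\subsection{Proof of Result 2}

We let $\nu\to\infty$, allowing $\kappa$ to vary along a convergent sequence. By Eq.~\eqref{Xinf} and the min-max principle, the eigenvalues $\lambda_j^\nu$ of $K$ satisfy $\limsup\lambda_j^\nu\le\lambda_j$.

By Eq.~\eqref{mom} and the orders found above, the eigenvectors $\Psi_j^\nu$ have bounded $\|\beta_x\Psi_j^\nu\|$ and $\|\pi_x\Psi_j^\nu\|$. Along a subsequence they therefore converge in norm to orthonormal vectors $\Psi_j$. Testing against $\Pi\Phi$ shows first that $X_x\Psi_j^\nu\to X_x^\infty\Psi_j$ weakly, and then that $K^\infty\Psi_j=(\lim\lambda_j^\nu)\Psi_j$. Hence $\lambda_j^\nu\to\lambda_j$, which is Eq.~\eqref{spec}.

Convergence of the energies makes the convergence of $X_x\Psi_j^\nu$ strong. The functions $\Psi_j$ have all moments in $\beta$ and solve an elliptic equation with polynomial coefficients, so they are Schwartz functions. Interpolation with Eq.~\eqref{mom} gives $\|W^m(\Psi_j^\nu-\Pi\Psi_j)\|\to0$ for all $m$. This proves the formula for $n_\bk$ and the convergence of $X_x'\Psi_j^\nu$ and $X_x''\Psi_j^\nu$.

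For large $\nu$ the ground state is nondegenerate, and
\begin{equation}
\frac{d^2\lambda_0^\nu}{d\kappa^2}=\langle\Psi_0^\nu,K''\Psi_0^\nu\rangle-2\sum_{j\ge1}\frac{|\langle\Psi_j^\nu,K'\Psi_0^\nu\rangle|^2}{\lambda_j^\nu-\lambda_0^\nu}.
\label{RS}
\end{equation}
Every matrix element converges by the above. The vector $K'\Psi_0^\nu=\sum_x(2X_x'X_x+[X_x,X_x'])\Psi_0^\nu$ is bounded, by Eq.~\eqref{mom} and because $[X_x,X_x']$ is $\nu^{-1}$ times a one-body operator. The terms with $j\ge j_0$ thus contribute at most $C/(\lambda_{j_0}^\nu-\lambda_0^\nu)$, and the whole sum converges to the corresponding sum for $K^\infty$.

The limits do not depend on the subsequence. Since $\kappa$ was allowed to vary, $\lambda_0^\nu$ and its first two derivatives converge locally uniformly. Therefore $\lambda_0$ is twice continuously differentiable and Eq.~\eqref{res2} holds.

\subsection{Bounds by the quantum metric}

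Dropping the negative second-order term for $h(\kappa)$ gives
\begin{equation}
\lambda_0''(0)\le\big\langle\,8\|Q(r\beta)\|^2+4\langle Qb^2,Qr^2\rangle\big|_{b=\beta}\,\big\rangle.
\label{dia}
\end{equation}
The map $Y\psi=Q(r\psi)$ on $\F$ conserves momentum and has singular values $\sqrt{g(\bk)}$. In addition, $(Qr^2)_\alpha=M\partial^2\rho_\alpha(0)/2$ and $\langle\beta_x^2\rangle=N_c^{-1}\sum_\bk\rho_\alpha(\bk)\langle|\beta_\bk|^2\rangle$. With Eq.~\eqref{res2}, these identities give Eq.~\eqref{upper}.

For the lower bound we use Robertson's form of the uncertainty principle~\cite{Robertson}. In the ground state at twist $\kappa$, the matrix $\mathcal G_{xy}=\langle X_x^\infty X_y^\infty\rangle$ is positive semidefinite with trace $\lambda_0(\kappa)$. The trace norm of its imaginary part is therefore at most $\lambda_0(\kappa)$. The ground state is translation invariant and $\F_0$ has no zero-momentum component, so $\langle\beta\rangle=0$. Equation~\eqref{Xinf} then gives $\mathrm{Im}\,\mathcal G=\kappa(Y^T-Y)$, where $Y$ is extended by zero outside $\F$. Since $Y$ maps $\F$ to its orthogonal complement, this trace norm is $2|\kappa|\sum_\bk\sqrt{g(\bk)}$.

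Finally, take a real Gaussian trial state for $h(0)$ whose probability density has covariance $\tilde P/3$. Its kinetic energy is at most $3N_c/4$, and its potential energy is at most $\sum_x\langle\beta_x^4\rangle\le N_c/3$. This completes the proof of Eq.~\eqref{lin}.

\section{Bounds independent of the system size}\label{appC}

Here all constants are independent of $L$, and $\lambda_0=\lambda_0(0)$. We compare ground states by driving their diffusion processes with the same noise, a method due to Borell~\cite{Borell}. The idea that noise compensates for a degenerate convex potential appears in Dario's work on classical interface models~\cite{Dario}.

\subsection{Moment bounds}

Taking $f=b$ in (C) gives $V(b)\ge(c_0/3)\sum_e(\nabla_eb)^4$. By translation invariance and Eq.~\eqref{lin}, the ground state $\Psi_0$ of $h(0)$ satisfies, for every edge,
\begin{equation}
\langle(\nabla_e\beta)^4\rangle+\langle(\nabla_e\pi)^2\rangle\le C.
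\label{loc}
\end{equation}

For $J\in\F_0$, let $\lambda(\kappa,J)$ be the ground state energy of $h(\kappa)-J\cdot\beta$. The reflection $\beta\to-\beta$ gives $\lambda(-\kappa,-J)=\lambda(\kappa,J)$. The potential grows quartically, so the ground state depends continuously on $(\kappa,J)$ in the energy norm. Equation~\eqref{loc} thus remains valid, with $C$ doubled, for $(\kappa,J)$ in a neighbourhood of zero. This neighbourhood may depend on $L$, which is harmless because we only need derivatives at zero.

\subsection{Lower bound on the energy}

We claim that in this neighbourhood
\begin{equation}
\lambda(\kappa,J)-\lambda_0\ge cN_c\kappa^2-C\sum_{\bk\ne0}\frac{|J_\bk|^2}{|\bk|^2}.
\label{dom}
\end{equation}

Let $\Psi_\pm$ be the positive ground states at $\pm(\kappa,J)$. Consider the stationary diffusions
\begin{equation}
d\beta^\pm=v^\pm dt+\sqrt2\,dB_t,\qquad v^\pm=2\nabla_\beta\log\Psi_\pm(\beta^\pm),
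\end{equation}
with laws $\Psi_\pm^2$ and the same Brownian motion $B_t$ on $\F_0$. They exist for all times, since $-\log\Psi_\pm$ tends to infinity and its image under the generator is bounded above. The expectation of $\|v^\pm\|^2/4$ is the kinetic energy of $\Psi_\pm$. Define
\begin{equation}
b=\frac{\beta^++\beta^-}2,\qquad\chi=\frac{\beta^+-\beta^-}2,\qquad f=\chi+\kappa r,\qquad v=\frac{v^++v^-}2.
\end{equation}
Then $db=v\,dt+\sqrt2\,dB_t$, whereas $\chi$ is differentiable in time, with $\dot\chi=(v^+-v^-)/2$.

An overline will denote the expectation averaged over a time interval, in the limit of long intervals along a subsequence. The averages used below are bounded, because each of $\beta^\pm$ is stationary with finite energy and moments.

Write $\eta_e=\nabla_eb$ and $\xi_e=\nabla_ef$. We have the identity
\begin{equation}
\tfrac12[V(b+f)+V(b-f)]=V(b)+4\|Q(bf)\|^2+2\langle Qb^2,Qf^2\rangle+V(f).
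\end{equation}
Averaging the energies of $\Psi_+$ and $\Psi_-$ and using (C), we obtain
\begin{equation}
\lambda(\kappa,J)\ge\av{\tfrac14\|v\|^2+V(b)}+\tfrac14\av{\|\dot\chi\|^2}+2c_0\sum_e\av{\eta_e^2\xi_e^2}-J\cdot\av\chi.
\label{split}
\end{equation}

The first average is at least $\lambda_0$. To see this, set $\Theta=-\log(\Psi_0+\delta)$ with $\delta>0$. This function is bounded with bounded derivatives, so It\^o's formula for $\Theta(b)$ gives $\av{\Delta\Theta+v\cdot\nabla\Theta}=0$. Completing the square in $v$,
\begin{equation}
\av{\tfrac14\|v\|^2+V}\ge\av{V+\Delta\Theta-\|\nabla\Theta\|^2}\ge\inf_{\F_0}\frac{\lambda_0\Psi_0+\delta V}{\Psi_0+\delta}.
\end{equation}
The last ratio is at least $\lambda_0$ where $V\ge\lambda_0$. On the compact set where $V\le\lambda_0$, it tends uniformly to $\lambda_0$ as $\delta\to0$.

It remains to remove the weight $\eta_e^2$ from Eq.~\eqref{split}. For $e=(x,y)$, let $\sigma_e^2=\|P^L(|x\rangle-|y\rangle)\|^2$. It\^o's formula for $\xi_e\eta_e^2$, whose expectation is bounded in time, gives
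\begin{equation}
\sigma_e^2\,\av{\xi_e}=-\av{\xi_e\eta_e\nabla_ev}-\tfrac12\av{\eta_e^2\nabla_e\dot\chi}.
\end{equation}
As $L\to\infty$, $\sigma_e$ converges to its value on the infinite lattice. If that value is zero, then $\nabla_e$ annihilates every flat band function, including $r$, and $\xi_e=0$. For the other edges, $\sigma_e\ge c$ when $L\ge L_0$. By Eq.~\eqref{loc}, $\av{(\nabla_ev)^2}$ and $\av{\eta_e^4}$ are at most $C$. The Cauchy-Schwarz inequality therefore gives, for every edge,
\begin{equation}
\big(\av{\xi_e}\big)^2\le C\Big(\av{\eta_e^2\xi_e^2}+\av{(\nabla_e\dot\chi)^2}\Big).
\end{equation}

We sum over the edges and insert the result in Eq.~\eqref{split}:
\begin{equation}
\lambda(\kappa,J)-\lambda_0\ge c\sum_e\big[\nabla_e(\av\chi+\kappa r)\big]^2-J\cdot\av\chi.
\end{equation}
Each site is joined to its translates in the neighbouring cells by paths of bounded length. The sum over edges is thus at least $c(N_c\kappa^2+\sum_\bk|\bk|^2|\av\chi_\bk|^2)$. Minimizing over $\av\chi$ proves Eq.~\eqref{dom}. At $J=0$ it gives $\lambda_0''(0)\ge cN_c$, which is the lower bound on $D^s$.

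\subsection{Upper bounds and sum rules}

Suppose that $Pf=f$ and $|f_x-f_y|\le\zeta(1+|\bR_x-\bR_y|)$. Summing Eq.~\eqref{loc} along paths gives $\langle(\beta_x-\beta_y)^2\rangle\le C(1+|\bR_x-\bR_y|)^2$. Equation~\eqref{prod} and the exponential decay of $P$ then imply
\begin{equation}
\langle\partial_f^2V\rangle=\big\langle\,8\|Q(\beta f)\|^2+4\langle Q\beta^2,Qf^2\rangle\,\big\rangle\le CN_c\zeta^2.
\label{hess}
\end{equation}
For $f=r$ we can take $\zeta=C$, and Eq.~\eqref{dia} gives the upper bound on $D^s$. For the real Bloch wave $f$ of Section~\ref{sound} we can take $\zeta=C|\bk|/\sqrt{N_c}$, because the components of $u(\bk)$ differ from one another by $O(|\bk|)$.

By Appendix~\ref{appB}, $\nu^{-1/3}\sum_xf_xn_x$ acting on the ground state converges in norm to $-f\cdot\pi$ acting on $\Psi_0$, once the cubic phase is removed. Let $|j\rangle$ be the eigenstates of $h(0)$ and $\omega_j=\lambda_j(0)-\lambda_0$. Since $[h,f\cdot\beta]=-2if\cdot\pi$, the limiting distribution is
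\begin{equation}
\mu_\bk=\sum_{j\ge1}\frac{4|\langle j|f\cdot\pi|0\rangle|^2}{\omega_j}\,\delta_{\omega_j}
=\sum_{j\ge1}\omega_j|\langle j|f\cdot\beta|0\rangle|^2\,\delta_{\omega_j},
\end{equation}
and it has total weight one by the $f$-sum rule.

The double commutator of $h$ with $f\cdot\pi$ gives $\int\omega^2d\mu_\bk=2\langle\partial_f^2V\rangle$, which is at most $C|\bk|^2$ by Eq.~\eqref{hess}. Second-order perturbation theory gives $\lambda(0,\epsilon f)=\lambda_0-\epsilon^2\int\omega^{-2}d\mu_\bk+o(\epsilon^2)$, so Eq.~\eqref{dom} implies $\int\omega^{-2}d\mu_\bk\le C/|\bk|^2$. This proves Eq.~\eqref{res3b}.

Finally, translation invariance gives $\langle|\beta_\bk|^2\rangle=\langle(f\cdot\beta)^2\rangle=\int\omega^{-1}d\mu_\bk$. By Jensen's inequality this lies between $(\int\omega^2d\mu_\bk)^{-1/2}$ and $(\int\omega^{-2}d\mu_\bk)^{1/2}$. With Eq.~\eqref{res2} we obtain the bounds on $n_\bk$, which completes the proof of Result~3.

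\end{document}
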